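\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hBox}{\widehat{\Box}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Trace Anomalies from Graviton-Dilaton Amplitudes\\ in Every Even Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study renormalization group flows in even dimension $d\geq 4$, probed by a dilaton and a graviton. We show that the low-energy amplitudes of the probes determine the change of the type-A trace anomaly and of every type-B trace anomaly, regardless of the Weyl-invariant terms in the effective action. Amplitudes with $m$ gravitons and $N$ dilatons, where $2m+N\leq d+1$, are sufficient. We assume parity and a decoupling condition on the infrared theory, which is automatic for gapped flows. In six dimensions we obtain the answer in closed form, and all four anomalies can be read off from four-point amplitudes. In particular, graviton-dilaton scattering has a universal term $(\Delta c_3-8\Delta a)\,t^3$, the counterpart of the four-dimensional term $(\Delta c-\Delta a)\,t^2$. We check the six-dimensional result for a massive scalar and a massive Dirac fermion.
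\end{abstract}

\section{Introduction}

Anomaly matching is one of the few tools that relate the two ends of a strongly coupled renormalization group (RG) flow. It applies to trace anomalies once the mass scales of the theory are compensated by a dilaton \cite{ST10,KS}. The mismatch between the UV and IR conformal field theories (CFTs) is then carried by a Wess-Zumino term. This term always comes with Weyl-invariant terms that have the same number of derivatives and unknown coefficients. One must therefore ask which anomalies can be recovered from physical observables.

In four dimensions both can. Dilaton scattering measures $\Delta a\equiv a_{\rm UV}-a_{\rm IR}$ \cite{KS,LPR}. Karateev, Komargodski, Penedones and Sahoo \cite{KKPS} added a probe graviton and found that the helicity flipping graviton-dilaton amplitude behaves as
\begin{equation}\label{old}
\cT\propto(\Delta c-\Delta a)\,t^2 .
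\end{equation}
Later work computed $\Delta c$ in weakly relevant flows \cite{KaSa}, derived further sum rules \cite{HM,ST24}, and constrained anomalies by on-shell methods \cite{KLO}. These results on type-B anomalies are four-dimensional. In higher dimensions, dilaton amplitudes are known to determine $\Delta a$ for $d=6$ \cite{Elvang6} and $d=8$ \cite{EO}, although in $d=8$ a Weyl-invariant term already has to be disentangled from it. Dilatons alone cannot see the type-B anomalies, of which there are three in $d=6$ and ten in $d=8$ \cite{BE,ChenLu}. Including the graviton in six dimensions was left as an open question in \cite{KKPS}.

In this paper we answer the question in all even dimensions.
\begin{quote}
\emph{Let $d\geq4$ be even. The change of the type-A anomaly, and the change of each type-B anomaly, is a linear functional of the order $p^d$ probe amplitudes with $m\geq0$ gravitons and $N\geq1$ dilatons, where $2m+N\leq d+1$. These functionals depend only on $d$.}
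\end{quote}
The Weyl-invariant terms do contribute to the amplitudes when $d>4$. The content of the statement is that no choice of them can imitate an anomaly. The assumptions are listed in section \ref{sec:review}.

In six dimensions we find the functionals explicitly. Write the anomaly as $aE_6+c_1I_1+c_2I_2+c_3I_3$, with the conventions of section \ref{sec:six}, and define
\begin{equation}\label{gammas}
\gamma_1=\Delta c_1+4\Delta c_3+64\Delta a,\qquad
\gamma_2=\Delta c_2-\Delta c_3+32\Delta a,\qquad
\gamma_3=\Delta c_3-8\Delta a .
\end{equation}
For gravitons polarized orthogonally to all the momenta, the graviton-dilaton amplitude at order $p^6$ is
\begin{equation}\label{new}
\cT_{hh\varphi\varphi}=\frac{\kappa^2}{f^2}\left[\frac32\,\gamma_3\,t^3+\frac y8\,t\,(s^2+u^2)\right]\varepsilon_1\cdot\varepsilon_2 .
\end{equation}
Here $\kappa$ and $1/f$ are the couplings of the probes. The constant $y$ is not fixed by the anomalies, but the two terms have different angular dependence, so $\gamma_3$ can be read off. The amplitude with three gravitons and one dilaton has no free constant and measures $\gamma_1$ and $\gamma_2$. Together with $\Delta a$ from \cite{Elvang6}, this determines all four anomalies.

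The paper is organized as follows. Section \ref{sec:review} sets up the problem and outlines the argument. In section \ref{sec:action} we compute the on-shell effective action in $d=4$ and $d=6$, and in section \ref{sec:examples} we test it in free theories. Section \ref{sec:amplitudes} derives the six-dimensional amplitudes. Section \ref{sec:general} proves the general statement and does not rely on sections \ref{sec:action}--\ref{sec:amplitudes}. Section \ref{sec:open} lists open questions, and three appendices contain technical steps.

\section{Review of Anomaly Matching and Outline of the Derivation}\label{sec:review}

We set $d=2n$, use the mostly plus signature, and assume that parity is preserved. The \emph{weight} of a local expression is its number of derivatives. A \emph{metric invariant} is a linear combination of complete contractions of the Riemann tensor and its covariant derivatives. We write $\cW$ for the Weyl tensor and $P$ for the Schouten tensor.

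\paragraph{The effective action}
Up to the variation of a local counterterm, the trace anomaly of a CFT is \cite{DS,Boulanger}
\begin{equation}\label{anomaly}
\delta_\sigma W=\int d^dx\sqrt{-g}\,\sigma\,\cA,\qquad \cA=(-1)^{n+1}aE_d+I .
\end{equation}
Here $E_d$ is the Euler density, and $I$ is a metric invariant of weight $d$ such that $\sqrt{-g}\,I$ is Weyl invariant. Type-B anomalies are by definition those that survive for constant $\sigma$ \cite{DS,ST24}. The type-B coefficients $c_i$ are thus the coordinates of $I$ modulo total derivatives.

The dilaton transforms as $\tau\to\tau+\sigma$ when $g\to e^{2\sigma}g$, so $\hg=e^{-2\tau}g$ is invariant. Anomaly matching \cite{ST10,KS,ST24} fixes the weight $d$ part of the low-energy action $A_{\rm EFT}$ to be
\begin{equation}\label{Ad}
A_d=\int_0^1\! d\lambda\int d^dx\sqrt{-g_\lambda}\;\tau\,\Delta\cA(g_\lambda)+\int d^dx\sqrt{-\hg}\;\cL(\hg),\qquad g_\lambda=e^{-2\lambda\tau}g .
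\end{equation}
The metric invariant $\cL$ has weight $d$ and is otherwise arbitrary. We drop terms that are independent of $\tau$. Anomalies that involve the sources of relevant operators carry powers of the mass scale and do not affect $A_d$. The second term of \eqref{Ad} is invariant under constant shifts of $\tau$, and so
\begin{equation}\label{S}
\frac{\delta A_d}{\delta\tau}=\sqrt{-\hg}\;S(\hg),\qquad S=\Delta\cA+\nabla_\mu V^\mu ,
\end{equation}
where $V^\mu$ is a polynomial in the curvature and its derivatives.

If the IR CFT is non-trivial, we assume that every relevant or marginal coupling of its operators to the curvature of $\hg$ contains the scalar curvature $\widehat R$. This always holds in $d=4$ \cite{LPR,KKPS}. In $d=6$ it holds unless the IR CFT contains a free scalar, see appendix \ref{app:IR}.

\paragraph{Probe amplitudes}
As in \cite{KKPS}, we give the background fields kinetic terms. We define
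\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+2\kappa h_{\mu\nu},\qquad \phi\equiv e^{-(n-1)\tau}=1-\varphi/f,\qquad v_\mu\equiv\nabla_\mu\tau ,
\end{equation}
and consider
\begin{equation}
A=\int d^dx\sqrt{-g}\left[\frac{R}{2\kappa^2}-\frac{f^2}{2}\Big((\nabla\phi)^2+\frac{d-2}{4(d-1)}R\phi^2\Big)\right]+A_{\rm EFT}.
\end{equation}
The cosmological term is tuned to zero. We take $\kappa\to0$ first and then $f\to\infty$. One insertion of $A_{\rm EFT}$ contributes at order $\kappa^mf^{-N}$ to the amplitude with $m$ gravitons and $N\geq1$ dilatons. A second insertion, or a dilaton loop, costs a factor $f^{-2}$. The backreaction of the dilaton on the metric costs a factor $\kappa^2f^2$.

The leading contribution of the QFT is therefore given by first-order perturbation theory. We evaluate $A_{\rm EFT}$ on the solutions of
\begin{equation}\label{shell}
R_{\mu\nu}(g)=0,\qquad \Box\phi=0,
\end{equation}
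built order by order from plane waves, and keep the term that is linear in each wave. This sums all the exchange diagrams. We call the result the \emph{probe amplitude}, and allow complex momenta. Terms of weight $w$ give amplitudes of degree $w$ in the momenta, so at order $p^d$ only $A_d$ matters. We refer to solutions of \eqref{shell} as \emph{on shell}. They obey
\begin{equation}\label{shell2}
\Box\tau=(n-1)v^2,\qquad \widehat R=0,\qquad \widehat P_{\mu\nu}=\nabla_\mu v_\nu+v_\mu v_\nu-\tfrac12 g_{\mu\nu}v^2 .
\end{equation}
In particular, the couplings to the IR CFT that contain $\widehat R$ vanish. The condition $\widehat R=0$ was used in this way for flat $g$ in \cite{LPR}.

\paragraph{Outline}
In $d=4$ and $d=6$ we can list all the terms in $\cL$ and evaluate them on shell. In general we instead suppose that the amplitudes vanish and study $S$. We show that $S$ must then be a Laplacian on shell. Next we show that on-shell configurations are rich enough for this property to extend to every metric with $R=0$. Integrating over suitable metrics of this kind forces the anomalies to vanish.

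\section{The On-Shell Effective Action}\label{sec:action}

We omit the measure $d^dx\sqrt{-g}$ from now on.

\subsection{Four Dimensions}
The anomaly is $-aE_4+c\,\cW^2$. Among the invariant terms, $\widehat R^2$ vanishes on shell and the integrals of $\widehat\cW^2$ and $\widehat E_4$ do not depend on $\tau$. On a Ricci-flat metric $E_4=\cW^2$, and the Wess-Zumino term for $E_4$ is $\int(\tau\cW^2+2v^4-4v^2\Box\tau)$ \cite{KS}. With $\Box\tau=v^2$ we get
\begin{equation}\label{A4}
A_4=\int\Big[(\Delta c-\Delta a)\,\tau\,\cW^2+2\Delta a\,v^4\Big].
\end{equation}
This generates the order $p^4$ amplitudes at every multiplicity, and it explains why the graviton-dilaton amplitude depends only on $\Delta c-\Delta a$.

\subsection{Six Dimensions}\label{sec:six}
We use the invariants of \cite{BFT},
\begin{equation}
\begin{gathered}
I_1=\cW_{amnb}\cW^{mijn}\cW_i{}^{ab}{}_j,\qquad I_2=\cW_{ab}{}^{mn}\cW_{mn}{}^{ij}\cW_{ij}{}^{ab},\\
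I_3=\cW_{mabc}\big(\delta^m_n\Box+4R^m{}_n-\tfrac65R\,\delta^m_n\big)\cW^{nabc}+\nabla_iJ^i .
\end{gathered}
\end{equation}
The Euler density is $E_6=\delta^{\mu_1\ldots\mu_6}_{\nu_1\ldots\nu_6}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}R^{\nu_3\nu_4}{}_{\mu_3\mu_4}R^{\nu_5\nu_6}{}_{\mu_5\mu_6}$, where $\delta$ is the determinant of Kronecker symbols. This is minus the density of \cite{BFT} and eight times that of \cite{Elvang6}.

The current $J^i$ makes $I_3$ Weyl covariant, and it matters here. On a Ricci-flat metric, the expression below (2.14) in \cite{BFT} reduces to $\nabla_iJ^i=3(\nabla\cW)^2+5\,\cW\cdot\Box\cW+2I_2-8I_1$. The Bianchi identity gives $\cW\cdot\Box\cW=4I_1-I_2$. Therefore
\begin{equation}\label{RF}
E_6=64I_1+32I_2,\qquad I_3=4I_1-I_2+\tfrac32\,\Box\cW^2 .
\end{equation}
We will need the three scalars
\begin{equation}
X=\cW^{abcd}(\nabla_av_c)v_bv_d,\qquad Y=\cW^{\mu abc}\cW^\nu{}_{abc}v_\mu v_\nu,\qquad Z=\cW^2v^2 .
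\end{equation}

\paragraph{Weyl-invariant terms}
Modulo total derivatives, the metric invariants of weight six are spanned by $R\Box R$, $R_{\mu\nu}\Box R^{\mu\nu}$ and the eight cubic monomials in the curvature \cite{FKWC}. When $R=0$ this leaves $I_1$, $I_2$ and four terms of the form $P\Box P$, $P^3$, $\cW PP$ and $P\cW\cW$. We trade $P\Box P$ for $I_3$ and $P^3$ for $E_6$. The integrals of $\widehat I_{1,2,3}$ and $\widehat E_6$ are independent of $\tau$, so only two terms remain.

On a Ricci-flat metric $\nabla_\mu(\cW^{\mu abc}\cW^\nu{}_{abc})=\frac14\nabla^\nu\cW^2$. Using \eqref{shell2}, the first remaining term is
\begin{equation}\label{inv1}
\int\widehat P_{\mu\nu}\cW^{\mu abc}\cW^\nu{}_{abc}=\int\Big[\tfrac14\cW^2\Box\tau+Y-\tfrac12Z\Big]=\int Y .
\end{equation}
For the second we integrate by parts and use $\nabla_a\cW^{abcd}=0$,
\begin{equation}\label{inv2}
\int\cW^{abcd}\widehat P_{ac}\widehat P_{bd}=\int\Big[-\tfrac12\cW^{abcd}v_c[\nabla_a,\nabla_b]v_d+2X\Big]=\int\Big[\tfrac12Y+2X\Big].
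\end{equation}
The important point is that $Z$ cancels in \eqref{inv1}. No Weyl-invariant term produces it.

\paragraph{Anomalous terms}
The Wess-Zumino term for $I_i$ is $\int\tau I_i$. For $I_3$, equations \eqref{RF} and \eqref{shell2} give
\begin{equation}
\int\tau I_3=\int\big[\tau(4I_1-I_2)+3Z\big].
\end{equation}
The Wess-Zumino term for $E_6$ is evaluated in appendix \ref{app:euler}. On shell it is
\begin{equation}\label{AE}
A_E=\int\big[\tau(64I_1+32I_2)-24Z+96Y-128X+96\,v^2\Box v^2\big].
\end{equation}
Adding all the contributions, we find
\begin{equation}\label{A6}
A_6=\int\Big[\tau(\gamma_1I_1+\gamma_2I_2)+3\gamma_3\,\cW^2v^2+96\,\Delta a\;v^2\Box v^2+xX+yY\Big],
\end{equation}
with the $\gamma_i$ of \eqref{gammas}. Only $x$ and $y$ depend on $\cL$. This formula generates all probe amplitudes of order $p^6$.

\section{Examples}\label{sec:examples}

We test \eqref{A6} by integrating out a free field of mass $me^{-\tau}$ on a Ricci-flat background. The IR theory is empty. In units of $1/((4\pi)^3\,7!)$, which we use for all six-dimensional coefficients in this section, the UV anomalies are \cite{BFT}
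\begin{equation}
(a,c_1,c_2,c_3)_{\rm scalar}=\big(\tfrac5{72},-\tfrac{28}3,\tfrac53,2\big),\qquad
(a,c_1,c_2,c_3)_{\rm Dirac}=\big(\tfrac{191}{72},-\tfrac{896}3,-32,40\big).
\end{equation}
Our prediction is therefore
\begin{equation}\label{pred}
(\gamma_1,\gamma_2,3\gamma_3)_{\rm scalar}=\big(\tfrac{28}9,\tfrac{17}9,\tfrac{13}3\big),\qquad
(\gamma_1,\gamma_2,3\gamma_3)_{\rm Dirac}=\big(\tfrac{280}9,\tfrac{116}9,\tfrac{169}3\big).
\end{equation}

Before we impose $\Box\phi=0$, the weight six part of the one-loop action can be brought to the form
\begin{equation}
\int\Big[\tau(\gamma_1I_1+\gamma_2I_2)+\alpha_1\cW^2\Box\tau+\alpha_2\cW^2v^2+\ldots\Big].
\end{equation}
The dots stand for $X$, $Y$ and terms without curvature. On shell $3\gamma_3=2\alpha_1+\alpha_2$. We obtain $\gamma_1$, $\gamma_2$ and $\alpha_1$ from the term linear in $\tau$. We obtain $\alpha_2$ from a Euclidean background $\mathcal M_4\times\mathbb R^2$, with $\mathcal M_4$ Ricci flat and $\tau$ a function on $\mathbb R^2$. There $X=Y=0$, and the $\alpha_1$ term is a total derivative.

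\subsection{Free Massive Scalar}
In Euclidean signature the action is $\frac12\int_0^\infty\frac{ds}s\operatorname{Tr}e^{-s(-\Box+m^2e^{-2\tau})}$. Its weight six term linear in $\tau$ is $\int\tau\,b_6$, where $b_6$ is the heat kernel coefficient of $-\Box$. From equation (2.16) of \cite{BFT},
\begin{equation}
b_6=9(\nabla\cW)^2+12\,\cW\cdot\Box\cW-\tfrac{80}9I_1+\tfrac{44}9I_2=\tfrac92\Box\cW^2+\tfrac{28}9I_1+\tfrac{17}9I_2 .
\end{equation}
This confirms $\gamma_1$ and $\gamma_2$, and gives $\alpha_1=\frac92$.

On $\mathcal M_4\times\mathbb R^2$ the heat kernel factorizes. The four-dimensional factor has the $s$-independent term $\frac1{180}(4\pi)^{-2}\int\cW^2$. The two-derivative term of the other factor contributes
\begin{equation}
\frac12\int_0^\infty\frac{ds}s\,\frac{e^{-sm^2}}{4\pi s}\Big(-\frac{s^3}3m^4v^2\Big)=-\frac{v^2}{24\pi}.
\end{equation}
The product gives $\alpha_2=-7!/(180\cdot6)=-\frac{14}3$. Hence $3\gamma_3=9-\frac{14}3=\frac{13}3$, as predicted in \eqref{pred}.

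\subsection{Free Massive Dirac Fermion}
Now the action is $-\frac12\int_0^\infty\frac{ds}s\operatorname{Tr}e^{-s\mathcal D}$, with $\mathcal D=-\slashed D^2+m^2e^{-2\tau}-\slashed\partial(me^{-\tau})$. The last term in $\mathcal D$ drops out of the trace at linear order. From equation (2.19) of \cite{BFT}, the coefficient of $\tau$ is
\begin{equation}
40(\nabla\cW)^2+72\,\cW\cdot\Box\cW-\tfrac{872}9I_1+\tfrac{404}9I_2=20\,\Box\cW^2+\tfrac{280}9I_1+\tfrac{116}9I_2 .
\end{equation}
This confirms $\gamma_1$ and $\gamma_2$, and gives $\alpha_1=20$.

On the product background, the four-dimensional factor contains $(\frac4{180}-\frac1{24})(4\pi)^{-2}\int\cW^2$, and $\frac4{180}-\frac1{24}=-\frac7{360}$. The two-dimensional factor contributes
\begin{equation}
-\frac12\int_0^\infty\frac{ds}s\,\frac{2e^{-sm^2}}{4\pi s}\Big(-\frac{s^3}3m^4v^2+\frac{s^2}2m^2v^2\Big)=-\frac{v^2}{24\pi}.
\end{equation}
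Thus $\alpha_2=\frac{49}3$ and $3\gamma_3=40+\frac{49}3=\frac{169}3$, again as in \eqref{pred}.

\section{The Scattering Amplitudes}\label{sec:amplitudes}

All momenta are incoming. A graviton has momentum $k_i$ and polarization $\varepsilon_i^{\mu\nu}=\epsilon_i^\mu\epsilon_i^\nu$, and a dilaton has momentum $p_j$. The linearized Weyl tensor of a graviton is $\kappa F_i^{\mu\nu}F_i^{\rho\sigma}$, where $F_i^{\mu\nu}=k_i^\mu\epsilon_i^\nu-k_i^\nu\epsilon_i^\mu$. We write $F_i\cdot F_j=F_i^{\mu\nu}F_{j\,\mu\nu}$. Each factor of $\cW$ needs at least one graviton, and each factor of $\tau$ or $v$ needs at least one dilaton. For this reason all the amplitudes below are contact terms.

In four dimensions, \eqref{A4} gives
\begin{equation}
\cT_{hh\varphi\varphi}=\frac{2\kappa^2}{f^2}(\Delta c-\Delta a)(F_1\cdot F_2)^2 .
\end{equation}
This is the result of \cite{KKPS}, whose decay constant is our $f/\sqrt2$. In the rest of this section $d=6$, so that $\tau=\varphi/(2f)+\ldots$.

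\paragraph{Two gravitons and two dilatons}
Let $t=-(k_1+k_2)^2$, $s=-(k_1+p_3)^2$ and $u=-(k_1+p_4)^2$. Only $Z$ and $Y$ contribute, and we find
\begin{equation}
\cT_{hh\varphi\varphi}=\frac{\kappa^2}{2f^2}(F_1\cdot F_2)\Big[3\gamma_3\,t\,(F_1\cdot F_2)-y\,p_{3\mu}p_{4\nu}\big(F_1^{\mu a}F_2^\nu{}_a+F_2^{\mu a}F_1^\nu{}_a\big)\Big].
\end{equation}
Take $\epsilon_1$ and $\epsilon_2$ in the three-dimensional space orthogonal to the momenta. Then $F_1\cdot F_2=-t\,\epsilon_1\cdot\epsilon_2$, and the expression that multiplies $-y$ is $\frac14(s^2+u^2)\,\epsilon_1\cdot\epsilon_2$. This gives \eqref{new}.

\paragraph{Three gravitons and one dilaton}
Only the first term of \eqref{A6} contributes, and
\begin{equation}
\cT_{hhh\varphi}=\frac{3\kappa^3}f\Big[\gamma_2\,(F_1\cdot F_2)(F_2\cdot F_3)(F_3\cdot F_1)-\gamma_1\big(\tr F_1F_2F_3\big)^2\Big].
\end{equation}
Two choices of polarization separate the coefficients. If all the $\epsilon_i$ are orthogonal to the momenta, the trace vanishes and
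\begin{equation}
\cT_{hhh\varphi}=-\frac{3\kappa^3}f\,\gamma_2\;stu\,\tr(\varepsilon_1\varepsilon_2\varepsilon_3).
\end{equation}
If the $F_i$ are self-dual in a four-dimensional subspace, then $2(\tr F_1F_2F_3)^2=\prod_{i<j}F_i\cdot F_j$. The resulting all-plus amplitude is
\begin{equation}\label{allplus}
\cT_{hhh\varphi}=-\frac{3\kappa^3}{2f}\,(\Delta c_1-2\Delta c_2+6\Delta c_3)\prod_{i<j}F_i\cdot F_j .
\end{equation}

\paragraph{Four dilatons}
We recover the result of \cite{Elvang6}, which in our normalization reads
\begin{equation}
\cT_{\varphi\varphi\varphi\varphi}=\frac{12\,\Delta a}{f^4}(s^3+t^3+u^3).
\end{equation}

These amplitudes determine $\Delta a$ and the three $\gamma_i$. Inverting \eqref{gammas},
\begin{equation}
\Delta c_1=\gamma_1-4\gamma_3-96\Delta a,\qquad\Delta c_2=\gamma_2+\gamma_3-24\Delta a,\qquad\Delta c_3=\gamma_3+8\Delta a .
\end{equation}
Two known relations provide further checks. Superconformal theories obey $c_1-2c_2+6c_3=0$ \cite{BT}, so \eqref{allplus} vanishes for them, as one expects of an all-plus amplitude. CFTs dual to Einstein gravity have $(a,c_1,c_2,c_3)\propto(1,-96,-24,8)$ \cite{HS,BFT}. All three $\gamma_i$ vanish for flows between such theories, just as $\Delta c-\Delta a$ does in four dimensions.

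\section{Arbitrary Even Dimension}\label{sec:general}

The amplitudes depend linearly on the pair $(\Delta\cA,\cL)$, which ranges over a finite-dimensional vector space. The statement in the introduction is therefore equivalent to the following one.
\begin{quote}
\emph{If all probe amplitudes of $A_d$ with $N\geq1$ and $2m+N\leq d+1$ vanish, then $\Delta a=0$ and $\Delta I$ is a total derivative.}
\end{quote}
We assume from now on that these amplitudes vanish. The main task is to prove that, for all metrics,
\begin{equation}\label{goal}
S=\Box L+S_R .
\end{equation}
Here $L$ is a metric invariant, and $S_R$ is a metric invariant in which every term contains the scalar curvature or one of its derivatives.

\subsection{Preliminaries}
In this section we absorb factors of $i$ into the momenta. We write $Q$ for the sum of the momenta entering a local expression, so that $\Box$ acts as $Q^2$. We use three standard facts.
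\begin{enumerate}
\item For $\ell\geq1$, let $\phi_\ell$ be the symmetric traceless part of $\phi^{-1}\nabla^\ell\phi$. For $\ell\geq0$, let $\cW_\ell$ be the traceless part of $\nabla^\ell\cW$ with Young diagram $(\ell+2,2)$. On shell these \emph{generators} can be prescribed freely at a point, and all other covariant derivatives of $\tau$ and of the curvature are polynomials in them (see e.g.\ \cite{BCIV}). Linearized solutions extend to formal solutions, and plane waves span the values of the generators. On the mass shell, a polynomial in $(k,\epsilon)$ that is quadratic in $\epsilon$ and invariant under $\epsilon\to\epsilon+k$ is a linear function of the $\cW_\ell$.
\item Off shell, a local expression that is multilinear in metric perturbations and invariant under linearized diffeomorphisms is a polynomial in the linearized Riemann tensor and its derivatives. A metric invariant with $r$ curvature factors whose $r$-linear part vanishes can be rewritten with at least $r+1$ factors. Both statements follow by using normal coordinates.
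\item $O(d)$ invariants are complete contractions, and the scalar products of at most $d$ vectors in $\mathbb C^d$ are algebraically independent \cite{Weyl}.
\end{enumerate}
An \emph{on-shell invariant} of weight $w$ is an expression $K=e^{w\tau}K_0$, where $K_0$ is a sum of complete contractions of generators. Any metric invariant of $\hg$ is of this form on shell. For $w=d-2$, the Weyl covariance of the conformal Laplacian gives
\begin{equation}\label{box}
\hBox K=e^{d\tau}\,\phi\,\Box(\phi^{-1}K_0).
\end{equation}

\subsection{$S$ Is a Laplacian on Shell}
We first show that there is an on-shell invariant $K$ of weight $d-2$ such that
\begin{equation}\label{step1}
S(\hg)=\hBox K\qquad\text{on shell}.
\end{equation}

Write $S(\hg)=e^{d\tau}S_0$ and single out one dilaton leg. It corresponds to a variation $\delta\phi=\chi$ with $\Box\chi=0$. By \eqref{S}, the amplitudes are proportional to the multilinear terms of $\int\chi\,\phi^{-1}S_0$. By \eqref{box}, subtracting any $\hBox K$ from $S$ leaves them unchanged.

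Let $r$ be the smallest number of generators in a term of $S_0$. The generators are traceless, so $r\geq2$. Consider the terms with $m$ factors $\cW_\ell$ and $r-m$ factors $\phi_\ell$. On plane waves they give a polynomial $\Sigma$ in the scalar products of $r+m$ vectors. Counting derivatives shows that $r+m\leq d$, so the non-vanishing scalar products are independent variables.

The amplitude with $m$ gravitons and $N=r-m+1$ dilatons receives no other contribution, because each generator needs a leg of its own type. It equals $\Sigma$ restricted to $Q^2=0$, and it vanishes because $2m+N\leq d+1$. Since $Q^2$ is a non-zero linear form in the variables, $\Sigma=Q^2\Sigma'$ for a polynomial $\Sigma'$.

The quotient $\Sigma'$ inherits permutation symmetry and gauge invariance. It also vanishes when any dilaton momentum is set to zero. For $r\geq3$ this is because $\Sigma$ then vanishes and $Q^2$ does not. For $r=2$ it is because the only possible $\Sigma$ with a dilaton leg is a multiple of $(p_1\cdot p_2)^n$. By fact 1, $\Sigma'$ is the value of a contraction $K_0$ of $r$ generators. Subtracting the corresponding $\hBox K$, for each $m$, removes all terms with $r$ generators. No term has more than $d$ generators, so the procedure ends and yields \eqref{step1}.

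\subsection{The Order of $K$}\label{sec:order}
At this stage $K$ may depend on $g$ and $\tau$ separately. To control this dependence we replace $\phi_1$ by $v$. For $\ell\geq2$ we replace $\phi_\ell$ by the symmetric traceless part $\Pi_\ell$ of $\widehat\nabla^{\ell-2}\widehat P$. This change of generators is triangular.

The \emph{order} of a monomial is its number of factors $\Pi_\ell$ and $\cW_\ell$, with $v$ not counted. The order of a polynomial is the smallest order among its terms. The configurations
\begin{equation}\label{SCT}
g=\eta,\qquad \hg=(1+2b\cdot x+b^2x^2)^{-2}\,\eta
\end{equation}
are on shell and have flat $\hg$. They realize every value of $v$ with $\Pi_\ell=\cW_\ell=0$. It follows that the curvature of $\hg$, the generators $\Pi_\ell$ and $\cW_\ell$, and all their derivatives have order at least one.

\paragraph{$K$ has order at least two}
Take $g=\eta$. A Weyl transformation with $\sigma=-\log(1+2b\cdot x+b^2x^2)$ keeps $g$ flat and leaves $\hg$ unchanged, so it preserves \eqref{shell}. To first order in $b$ it shifts $v$ by $-2b$ and fixes the $\Pi_\ell$. The left side of \eqref{step1} does not change. Hence
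\begin{equation}
\hBox\dot K=0,\qquad \dot K\equiv b_\mu\frac{\partial K}{\partial v_\mu}.
\end{equation}
Write $\dot K=\phi^{-2}\dot K_0$, where $\dot K_0$ is a polynomial of weight $d-3$ in the $\phi_\ell$ and is linear in $b$. Then $\Box(\phi^{-1}\dot K_0)=0$.

The terms of $\dot K_0$ with the fewest factors are thus annihilated by $Q^2$. If they have two or more factors, they vanish. A term with one factor must be $b\cdot\phi_1$, which requires $d=4$ and $K\propto v^2$. This is excluded because $\Box(\phi^{-2}\,b\cdot\partial\phi)=-2\,b\cdot\partial\big[\phi^{-3}(\partial\phi)^2\big]\neq0$. So $\dot K=0$.

We conclude that the terms of $K$ without $\cW_\ell$ do not contain $v$, and such scalars have order at least two. A single $\cW_\ell$ contracted only with $v$'s vanishes by antisymmetry. This proves the claim.

\paragraph{$\hBox$ preserves the order}
Let $K'$ be an on-shell invariant of weight $d-2$ and order $r\geq2$. Among its terms of order $r$, keep those with the fewest factors of $v$. We have $\widehat\nabla v=\Pi_2+O(v^2)$. On $\Pi_\ell$ and $\cW_\ell$, the derivative $\widehat\nabla$ acts as it does on free fields, up to terms of higher order or with extra factors of $v$. The corresponding terms of $\hBox K'$ are therefore obtained by multiplying by $Q^2$, where $Q$ is the sum of $r$ null momenta. For $r\geq2$ the result is non-zero. Thus $\hBox K'$ also has order exactly $r$.

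\subsection{From On-Shell Metrics to All Metrics}
We prove \eqref{goal} by induction on the number of curvature factors. Suppose that
\begin{equation}\label{ind}
S=\Box L+S_R+T,
\end{equation}
where each term of $L$ has at least two curvature factors and each term of $T$ has at least $r$. For $r=2$ this holds with $L=0$, since every invariant linear in the curvature reduces to $\Box^{n-1}R$ plus higher terms. On shell $S_R$ vanishes, so
\begin{equation}\label{TK}
T(\hg)=\hBox K',\qquad K'=K-L(\hg).
\end{equation}
The left side has order at least $r$. By section \ref{sec:order}, so does $K'$.

\paragraph{The case $r<n$}
Let $T_r$ be the $r$-linear part of $T$ around flat space. We evaluate it on transverse traceless waves $\epsilon_i\epsilon_i\,e^{k_i\cdot x}$ with arbitrary $z_i\equiv k_i^2$. The result is a polynomial in
\begin{equation}\label{vars}
z_i,\qquad k_i\cdot k_j,\qquad\epsilon_i\cdot k_j,\qquad\epsilon_i\cdot\epsilon_j\qquad(i\neq j).
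\end{equation}
Let $\cP_w$ be the space of such polynomials that have weight $w$ and are quadratic in each $\epsilon_i$. We claim that $T_r\in\cP_d$ vanishes on $Q^2=0$.

The idea is that an on-shell graviton looks off shell in the frame $\hg$. Let $b$ be a null vector and set $\omega=1+b\cdot x$. Take $\hg=\eta+h$ and $g=\omega^{-2}\hg$, with $h$ transverse, traceless and orthogonal to $b$. For $h=0$ both metrics are flat. At linear order $\widehat R=0$, and $R_{\mu\nu}(g)=0$ becomes
\begin{equation}
\Box h_{\mu\nu}=(d-2)\,\omega^{-1}\,b\cdot\partial h_{\mu\nu}.
\end{equation}
This is solved by
\begin{equation}\label{family}
h_i=\omega^{n-1}\,\epsilon_i\epsilon_i\,e^{k_i\cdot x},\qquad k_i^2=\epsilon_i^2=\epsilon_i\cdot k_i=\epsilon_i\cdot b=0 .
\end{equation}
Define $\beta_i=b\cdot k_i/\omega$, which has weight two. Let $\cP'_w$ be defined like $\cP_w$, with $\beta_i$ in place of $z_i$. Its variables are independent, because $2r+1<d$.

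An element $U\in\cP_w$ defines a differential operator acting on $r$ transverse traceless fields. On the solutions \eqref{family} it gives $\omega^{r(n-1)}e^{Q\cdot x}\,\iota U$, for some $\iota U\in\cP'_w$. To compute $\iota$ we may set $x=0$ after differentiating. Since $\omega^{n-1}e^{k\cdot x}=(1+\partial_\xi)^{n-1}e^{(k+\xi b)\cdot x}|_{\xi=0}$, we find
\begin{equation}
\iota U=\prod_i(1+\partial_{\xi_i})^{n-1}\;U\Big|_{z_i\to2\xi_i\beta_i,\;\;k_i\cdot k_j\to k_i\cdot k_j+\xi_i\beta_j+\xi_j\beta_i}\;\bigg|_{\xi=0}.
\end{equation}
For $U_0$ independent of the $z_i$, it follows that
\begin{equation}\label{tri}
\iota\Big(U_0\prod_iz_i^{m_i}\Big)=U_0\prod_i(n-1)(n-2)\cdots(n-m_i)\,(2\beta_i)^{m_i}+(\text{higher degree in }\beta).
\end{equation}
So $\iota$ is triangular, and its diagonal entries are non-zero as long as every $m_i\leq n-1$. This condition is automatic in weight $d-2$. Hence $\iota:\cP_{d-2}\to\cP'_{d-2}$ is bijective. In weight $d$, the kernel of $\iota$ consists of the sums $\sum_iz_i^nB_i$, where each $B_i$ depends only on the products $\epsilon_j\cdot\epsilon_l$.

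Now evaluate \eqref{TK} on a superposition of $r$ solutions \eqref{family}, and keep the term linear in each. Both sides have order at least $r$, so nonlinear corrections to the solution do not contribute. The invariant $K'$ is built from $v=-b/\omega$ and derivatives of the curvature of $\hg$. Its value is therefore $\omega^{r(n-1)}e^{Q\cdot x}$ times an element of $\cP'_{d-2}$. By bijectivity this element is $\iota U$ for some $U\in\cP_{d-2}$. Equation \eqref{TK} then says that $\iota(T_r-Q^2U)=0$, or
\begin{equation}
T_r=Q^2U+\sum_iz_i^nB_i .
\end{equation}

Gauge invariance removes the last term. Fix $i$, choose $j\neq i$, and set $z_j=0$ and $\epsilon_j=k_j$. The $j$-th wave is then pure gauge, so $T_r=0$. We impose $Q^2=0$ by solving for $k_i\cdot k_j$, which leaves the other $z$'s free. Hence $B_i$ vanishes when $\epsilon_j$ is replaced by $k_j$. This replacement only renames independent variables, so $B_i=0$. This proves the claim.

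In appendix \ref{app:division} we show that the claim implies a decomposition for arbitrary polarizations,
\begin{equation}\label{div}
T_r=Q^2L_r+(\text{terms containing a linearized scalar curvature}),
\end{equation}
in which all the terms are local and gauge invariant. By averaging, we may take them to be invariant under $O(d)$ and under permutations. By fact 2 they are the $r$-linear parts of metric invariants. We add these invariants to $L$ and $S_R$, and obtain \eqref{ind} with $r$ replaced by $r+1$.

\paragraph{The case $r=n$}
An on-shell invariant of order $n$ has weight at least $d$. Since $K'$ has weight $d-2$, it vanishes, and so $T(\hg)=0$ on shell. Now $T$ has $n$ curvature factors and weight $2n$, so it is a polynomial in the undifferentiated curvature. On shell, the Weyl tensor and the traceless Ricci tensor of $\hg$ are the free generators $\cW_0$ and $\Pi_2$, up to normalization. Thus $T$ vanishes whenever $R=0$, and it can be absorbed into $S_R$. This completes the proof of \eqref{goal}.

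\subsection{Integrating the Identity}
Equation \eqref{goal} is a polynomial identity, so it also holds in Euclidean signature. Consider a complete metric with $R=0$ whose ends approach flat space as $|x|^{2-d}$. The terms $\Box L$ and $\nabla_\mu V^\mu$ have no flux at infinity. From \eqref{S} and \eqref{goal} we get
\begin{equation}\label{int}
(-1)^{n+1}\Delta a\int E_d+\int\Delta I=0 .
\end{equation}

First take the metric $(1+|x|^{2-d})^{4/(d-2)}\delta_{\mu\nu}$ on $\mathbb R^d\setminus\{0\}$. It has $R=0$ and two asymptotically flat ends. It is conformally flat, so $\Delta I=0$. Its Euler number is zero, and each end contributes $1$ to the boundary term in the Gauss-Bonnet formula. Hence $\int E_d=-\int_{S^d}E_d\neq0$, and
\begin{equation}
\Delta a=0 .
\end{equation}

Next take $\delta_{\mu\nu}+h_{\mu\nu}$ on $\mathbb R^d$, with $h$ smooth, small and compactly supported. The conformal Laplace equation has a positive solution that tends to $1$ at infinity, given by a convergent Born series. It defines a conformally related metric with $R=0$ and the required falloff. Since $\int\Delta I$ is Weyl invariant, \eqref{int} shows that it vanishes for $\delta+h$.

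The Euler-Lagrange expression of $\int\Delta I$ is a polynomial in the curvature and its derivatives. It vanishes for all small $h$, and hence it vanishes identically. A metric invariant of weight $d$ whose integral does not depend on the metric is a multiple of $E_d$ plus a covariant divergence \cite{Gilkey}. The multiple is zero, because $\Delta I$ vanishes on the round sphere. So $\Delta I$ is a total derivative, which is what we wanted to show.

\section{A Few Open Questions}\label{sec:open}
\begin{itemize}
\item For $d\geq8$ we have shown that the functionals exist, and finding them is a finite problem in linear algebra. It would be useful to have closed formulas, starting with the eleven coefficients in $d=8$.
\item Flows onto the tensor branch of six-dimensional superconformal theories have a free scalar in the IR and fall outside our assumptions. Its exchange contributes at order $p^6$, as it does for dilaton scattering \cite{Elvang6}. One would like to subtract it and compare the $\gamma_i$ with the 't Hooft anomalies.
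\item We have not addressed signs or dispersion relations. The term $\gamma_3t^3$ in \eqref{new} is independent of $s$, so a fixed-$t$ sum rule for it requires control of the Regge limit. Our results do not prove the six-dimensional $a$-theorem.
\end{itemize}

\appendix
\section{The Euler Term in Six Dimensions}\label{app:euler}
The Wess-Zumino term for $E_6$ on a general background is known \cite{Elvang6,OS}. We rederive it for Ricci-flat $g$. Define the conserved tensor $\mathcal G^\mu_\nu=\delta^{\mu\mu_1\ldots\mu_4}_{\nu\nu_1\ldots\nu_4}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}R^{\nu_3\nu_4}{}_{\mu_3\mu_4}$. Along the path $g_\lambda$,
\begin{equation}
\partial_\lambda\big(\sqrt{-g_\lambda}\,E_6\big)=12\,\partial_\mu\big(\sqrt{-g_\lambda}\,\mathcal G_\lambda^{\mu\nu}v_\nu\big).
\end{equation}
Therefore
\begin{equation}
A_E=\int\tau E_6(g)-12\int_0^1d\lambda\,(1-\lambda)\int e^{-6\lambda\tau}\mathcal G_\lambda^{\mu\nu}v_\mu v_\nu .
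\end{equation}
Up to a Weyl factor, the Riemann tensor of $g_\lambda$ is $\cW^{ab}{}_{cd}+4\delta^{[a}_{[c}P_\lambda{}^{b]}_{d]}$. Here $P_{\lambda\,\mu\nu}=\lambda\tau_{\mu\nu}+\lambda^2(v_\mu v_\nu-\frac12g_{\mu\nu}v^2)$ and $\tau_{\mu\nu}=\nabla_\mu v_\nu$. The term $v_\mu v_\nu$ drops out by antisymmetry. Contracting the Kronecker symbols gives
\begin{equation}
e^{-6\lambda\tau}\mathcal G_\lambda^{\mu\nu}v_\mu v_\nu=4Z-16Y+64\lambda X+96\big(\lambda^2G_3-4\lambda^3v^2G_2+5\lambda^4v^6\big),
\end{equation}
where $G_2=\delta^{\mu a}_{\nu b}\,\tau^b_a\,v_\mu v^\nu$ and $G_3=\delta^{\mu ac}_{\nu bd}\,\tau^b_a\tau^d_c\,v_\mu v^\nu$. Integration by parts yields
\begin{equation}
\int v^2G_2=\tfrac54\int v^4\Box\tau,\qquad\int G_3=2\int v^2\big[(\Box\tau)^2-\tau_{\mu\nu}\tau^{\mu\nu}\big].
\end{equation}
After the $\lambda$ integral we obtain
\begin{equation}
A_E=\int\Big[\tau E_6-24Z+96Y-128X-192\,v^2\big((\Box\tau)^2-\tau_{\mu\nu}\tau^{\mu\nu}\big)+288\,v^4\Box\tau-192\,v^6\Big].
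\end{equation}
For flat $g$ this agrees with \cite{Elvang6,EO}. On shell $\Box\tau=2v^2$, and the last three terms become $192(v^2\tau_{\mu\nu}\tau^{\mu\nu}-2v^6)$. The identity $\frac12\Box v^2=\tau_{\mu\nu}\tau^{\mu\nu}+v\cdot\nabla\Box\tau$ implies $\int v^2\tau_{\mu\nu}\tau^{\mu\nu}=\int(\frac12v^2\Box v^2+2v^6)$. This gives \eqref{AE}.

\section{Couplings to the IR CFT in Six Dimensions}\label{app:IR}
Consider a primary operator of dimension $\Delta$ coupled to a curvature tensor of weight $w\geq2$. The coupling is relevant or marginal if $\Delta+w\leq6$. By the unitarity bounds \cite{Minwalla}, a bosonic primary with $\Delta\leq4$ is one of the following: a scalar with $\Delta\geq2$, a three-form with $\Delta\geq3$, a two-form with $\Delta=4$, or a tensor with Young diagram $(2,2,2)$ and $\Delta=4$.

For $w=2$ the available tensors are $\widehat R$, the traceless Ricci tensor and the Weyl tensor. Only $\widehat R$ can be paired with an operator on this list. For $w=3$ we need $\Delta\leq3$, but the derivative of the Riemann tensor contains neither a scalar nor a three-form. For $w=4$ we need $\Delta=2$, which is a free scalar. This proves the statement made in section \ref{sec:review}.

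\section{Division by $Q^2$}\label{app:division}
Here we derive \eqref{div}. Let $\mathcal N$ be the space of symmetric polynomial tensors $u^{\mu\nu}(k)$ with $k_\mu u^{\mu\nu}=0$. Gauge invariance means that $T_r\in\mathcal N^{\otimes r}$. The linearized scalar curvature corresponds to $\theta^{\mu\nu}=k^2\eta^{\mu\nu}-k^\mu k^\nu$. Let $M$ be the quotient of $\mathcal N$ by the polynomial multiples of $\theta$. We must show that $T_r$ is divisible by $Q^2$ in $M^{\otimes r}$, given that $r\geq2$ and that $T_r$ vanishes on transverse traceless waves with $Q^2=0$.

First, multiplication by $k^2$ is injective on $M$. Indeed, if $k^2u=\rho\,\theta$, then $k^2$ divides $\rho\,k^\mu k^\nu$. Since $k^2$ is irreducible, it divides $\rho$, and so $u$ is a multiple of $\theta$.

Next, apply the map $u\mapsto k^2u-\theta\,\tr u/(d-1)$ to every leg of $T_r$. The result is a polynomial that is transverse and traceless in each leg. It vanishes on $Q^2=0$ wherever all $z_i\neq0$. Such points are dense in the irreducible quadric $Q^2=0$, so the result is divisible by $Q^2$, with a transverse quotient. On $M$ the map is just multiplication by $k^2$. We have thus found $\Lambda\in M^{\otimes r}$ with
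\begin{equation}
z_1z_2\cdots z_r\,T_r=Q^2\Lambda .
\end{equation}

Finally we remove the factors $z_i$ one at a time. Suppose that $z_1T'=Q^2\Lambda$. Then $Q^2\Lambda=0$ in $(M/k^2M)\otimes M^{\otimes(r-1)}$. Grade this space by the degree in $k_2$. The top-degree part of $Q^2$ is $z_2$, which acts injectively, so $Q^2$ acts injectively too. Hence $\Lambda=z_1\Lambda'$, and cancelling $z_1$ gives $T'=Q^2\Lambda'$. Repeating this for each leg gives $T_r=Q^2L_r$ in $M^{\otimes r}$, which is \eqref{div}.

\end{document}
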